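\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\St}{{\mathsf{St}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{thml}{Theorem}
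\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The least proportion of zeros]
{The least proportion of zeros of an irreducible character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how few zeros an irreducible character $\chi$ of large
degree of an arbitrary finite group can have. If $Q$ is the largest
prime power dividing $\chi(1)$, then $\chi$ vanishes on a proportion
at least $(Q-1)/(2Q^2\log_3Q)$ of the group. We classify the cases of
equality, which occur in the degrees $3^{2^k}$. For quasisimple groups
we show that every non-trivial irreducible character other than the
Steinberg character vanishes on a proportion of the group bounded
below by an absolute constant. We also describe the characters of
arbitrary groups whose proportion of zeros is less than
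$c/\log\chi(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Burnside's theorem says that the vanishing set
$\Van(\chi)=\{g\in G\mid\chi(g)=0\}$ of a non-linear irreducible
character $\chi$ of a finite group $G$ is not empty. By a theorem of
Malle, Navarro, and Olsson \cite{mno}, it even contains an element of
prime-power order. In this paper we ask how large it has to be. Write
\[
z(\chi):=|\Van(\chi)|/|G|.
\]

For a typical character of a symmetric group, $z(\chi)$ is close to
$1$, as shown by Miller \cite{miller}. There are similar results for
groups of Lie type of large rank \cite{glm,lami}. These are statements
about most characters of particular groups. Hung, Moret\'o, and
Morotti \cite{hmm} studied individual vanishing sets through their
intersections, and they drew attention to the poorly understood
relation between $\Van(\chi)$ and the degree $\chi(1)$.

The known lower bounds for an individual character are weak. Gallagher
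\cite{gal} proved that $|\Van(\chi)|\geq(\chi(1)^2-1)|\bZ(\chi)|$; see
\cite{pet} for a comparison with estimates of Chillag and Wilde. When
$|\chi|^2$ is integer-valued, one has $z(\chi)\geq1/\chi(1)^2$ (see
\cite[\S4.2]{serre} and the references there). Our main result is the
optimal bound in large degree. It depends only on the largest prime
power that divides the degree.

\begin{thml}\label{main:A}
Let $G$ be a finite group and let $\chi\in\Irr(G)$ have degree larger
than a suitable absolute constant. Let $Q$ be the largest prime power
dividing $\chi(1)$. Then
\[
z(\chi)\geq b(Q):=\frac{Q-1}{2Q^2\log_3Q}.
\]
Equality holds if and only if $\chi(1)=3^f$, where $f$ is a power of
$2$, and $G/\bZ(\chi)$ is a Frobenius group with elementary abelian
kernel of order $3^{2f}$ and complement of order $2f(3^f+1)$. Such
characters exist for every power $f$ of $2$.
\end{thml}

\begin{rem}
The function $b$ is strictly decreasing on $[2,\infty)$. So
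Theorem~\ref{main:A} gives $z(\chi)\geq b(n)\sim1/(2n\log_3n)$ for
characters of large degree $n$, with equality for infinitely many $n$.
Some restriction on the degree is needed, as the inequality can fail in
degrees $5$, $7$, $11$, and $19$.
\end{rem}

Burnside's theorem is the linear counterpart of Jordan's theorem that a
non-trivial finite transitive group contains a derangement. The latter
has a well-developed quantitative theory \cite{cc,gw,gar}. Its central
result is the Boston--Shalev conjecture, proved by \L uczak and Pyber
\cite{lp} and by Fulman and Guralnick \cite{fg1,fg2}: the proportion of
derangements in simple transitive groups is bounded away from zero. The
main step towards Theorem~\ref{main:A} is the analogue of this result
for characters, which has exactly one family of exceptions.

\begin{thml}\label{main:B}
There is an absolute constant $\delta>0$ with the following property.
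If $G$ is a finite quasisimple group and $\chi\in\Irr(G)$ is
non-trivial, then $z(\chi)\geq\delta$, unless $G/\bZ(G)$ is of Lie type
and $\chi$ is its Steinberg character.
\end{thml}

The Steinberg character has no semisimple zeros, so its proportion of
zeros tends to $0$ as the field grows. Theorem~\ref{main:B} also
produces common zeros, in the sense of \cite{hmm}, in large numbers. By
the Cauchy--Schwarz inequality, among any $k\geq2/\delta$ non-trivial
non-Steinberg irreducible characters of a quasisimple group, some two
vanish simultaneously on a proportion at least $\delta^2/2$ of the
group.

For general groups, we can say where a shortage of zeros comes from.
Call a non-linear $\chi\in\Irr(G)$ \emph{basic} if $G$ has a chief
factor $N/\bZ(\chi)$ such that $\chi_N$ is irreducible. Such a
character is of \emph{Weil type} if $N/\bZ(\chi)$ is abelian. It is of
\emph{Steinberg type} if $N/\bZ(\chi)\cong S^m$ for a simple group $S$
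of Lie type and $\chi_N$ is the product of
$\St_S\times\dots\times\St_S$ and a linear character. In both cases
$\chi(1)$ is a prime power.

\begin{thml}\label{main:C}
There is an absolute constant $c>0$ with the following property. If $G$
is a finite group and $\chi\in\Irr(G)$ is non-linear with
$z(\chi)<c/\log\chi(1)$, then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\chi$ is imprimitive, and $G$ acts as an affine group on the
cosets of every maximal subgroup from which $\chi$ is induced.
\item $\chi$ is primitive, and its inflation to some finite group
mapping onto $G$ is a product of primitive characters, each of Weil
type or of Steinberg type.
\end{enumerate}
\end{thml}

The threshold in Theorem~\ref{main:C} is optimal up to the value of
$c$. All three theorems depend on the classification of finite simple
groups, and we have not computed the constants.

Section~\ref{sec:prim} collects general reductions and the results on
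derangements that we use. Section~\ref{sec:signed} contains the
combinatorics behind Theorem~\ref{main:B}, which is proved in
Sections~\ref{sec:alt} and~\ref{sec:lie}. The extremal characters are
found in Section~\ref{sec:weil}. We prove Theorems~\ref{main:A}
and~\ref{main:C} in Section~\ref{sec:general}, and we end with examples
and questions in Section~\ref{sec:examples}.

\section{Primitive and imprimitive characters}\label{sec:prim}

Our notation is that of \cite{isa}. Inflation does not change
$z(\chi)$, and it preserves primitivity. The two parts of our first
lemma go back to Gallagher \cite{gal} and Thompson (see
\cite[Problem 3.15]{isa}).

\begin{lem}\label{galois}
Let $\chi\in\Irr(G)$. Then:
\begin{enumerate}[\rm(i)]
\item $z(\chi)\geq(\chi(1)^2-1)/|G:\bZ(\chi)|$.
\item The proportion of $g\in G$ such that $\chi(g)$ is not a root of
unity is at most $3z(\chi)$.
\end{enumerate}
\end{lem}

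\begin{proof}
Let $m(g)$ be the mean of the Galois conjugates of $|\chi(g)|^2$. Then
$\sum_gm(g)=|G|$, and so
\[
|\Van(\chi)|=\sum_{g\notin\Van(\chi)}(m(g)-1).
\]
If $\chi(g)$ is a root of unity, then $m(g)=1$. If it is neither zero
nor a root of unity, then $|\chi(g)|^2$ is a totally positive algebraic
integer different from $1$, and $m(g)\geq3/2$ by Siegel's theorem
\cite{siegel}. This gives (ii). Keeping only the terms with
$g\in\bZ(\chi)$ gives (i).
\end{proof}

A character induced from a subgroup $U$ vanishes on all elements that
fix no coset of $U$. We will use the following results on such
elements.

\begin{thm}\label{der}
Let $d$ be the proportion of derangements in a transitive permutation
group $G$ of finite degree $m\geq2$.
\begin{enumerate}[\rm(i)]
\item {\rm(Cameron--Cohen \cite{cc})} We have $d\geq1/m$.
\item {\rm(Fulman--Guralnick \cite[Theorem 1.5]{fg1}, \cite{fg2})} If
$G$ is primitive and not affine, then $d\geq c_0/\log m$ for an
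absolute constant $c_0>0$.
\item {\rm(Garzoni \cite[Theorem 1.1]{gar})} If $m$ is sufficiently
large and $G$ is not a Frobenius group in this action, then
$d\geq(\sqrt m+1)/(2m)$.
\end{enumerate}
\end{thm}

Primitive characters reduce to basic ones by Clifford theory.

\begin{lem}\label{factor}
Let $\chi\in\Irr(G)$ be primitive and non-linear. Then there is a
finite group $\hat G$ mapping onto $G$ such that the inflation of
$\chi$ is a product $\chi_1\cdots\chi_k$ of primitive basic characters
of $\hat G$. In particular, $z(\chi)\geq z(\chi_i)$ for every $i$.
\end{lem}

\begin{proof}
We use induction on $\chi(1)$. Let $N/\bZ(\chi)$ be a chief factor of
$G$. By primitivity, $\chi_N=e\theta$ with $\theta\in\Irr(N)$, and
$\theta(1)>1$ because $N\not\leq\bZ(\chi)$. If $e=1$, then $\chi$ is
basic. Suppose that $e>1$. By \cite[Theorem 5.6]{nav}, some finite
central extension of $G$ contains $N$ as a normal subgroup and has a
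character $\alpha$ extending $\theta$. By \cite[Corollary 6.17]{isa},
the inflation of $\chi$ equals $\alpha\beta$, where $\beta$ is
irreducible of degree $e$. If one of $\alpha$ and $\beta$ were induced
from a proper subgroup, then so would be their product. Hence both are
primitive, and we apply the inductive hypothesis first to $\alpha$ and
then to the inflation of $\beta$.
\end{proof}

\section{Signed permutations}\label{sec:signed}

In this section we produce the cycle types on which characters of
alternating and classical groups will vanish. Fix an integer $K\geq8$
such that
\begin{equation}\label{eq:K}
\sum_{a>K}24a^42^{-a/2}\leq\frac12.
\end{equation}
Set $M_0:=10K$, and let $n\geq2M_0$.

A signed permutation is a linear map $e_i\mapsto\pm e_{\pi(i)}$ of
$\RR^n$, where $\pi\in\SSS_n$. Its cycles are those of $\pi$, and the
sign of a cycle is the product of the signs along it. We consider a
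Weyl group $W$ and a coset $\Omega$ of $W$, of one of three types.
\begin{itemize}
\item Type A: $W=\SSS_n$, and $\Omega$ is $W$ or $-W$. Here we ignore
signs: every cycle counts as positive, and the parameter $\eps$ below
takes only the value $1$.
\item Type B: $W=\Omega=W(B_n)$, the group of all signed permutations.
\item Type D: $W=W(D_n)$, and $\Omega$ is one of its two cosets in
$W(B_n)$. Thus the product of the signs of all cycles is prescribed.
\end{itemize}

For integers $M,s$ and a sign $\eps$, let $\Omega(M,s,\eps)$ be the set
of $w\in\Omega$ such that the cycles of length at most $M$ have total
length $s$, and the signs of the remaining cycles have product $\eps$.
We say that $Y\subseteq\Omega$ is \emph{large} if one of the following
holds.
\begin{enumerate}[(L1)]
\item $Y$ contains a non-empty set $\Omega(M_0,s,\eps)$, where either
$s=0$, or $s=1$ and the type is A or D.
\item There is an integer $M$ with $M_0\leq M\leq n/2$ such that, for
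at least $M/10$ integers $s$ with $K<s<M$, the set $Y$ contains
$\Omega(M,s,\eps)$ for some $\eps$.
\end{enumerate}
We call $w\in\Omega$ \emph{generic} if its cycle lengths are distinct
and exceed $K$, except that one cycle of length $1$ is allowed in types
A and D.

\begin{lem}\label{cycles}
Let $m>M\geq8$. The proportion $u_M(m)$ of elements of $\SSS_m$ whose
cycle lengths are distinct and exceed $M$ is at least $1/(3M)$.
\end{lem}

\begin{proof}
Let $v(j)$ be the proportion of elements of $\SSS_j$ with no cycle of
length at most $M$, so that $v(0)=1$ and $v(j)=0$ for $1\leq j\leq M$.
Considering the cycle through a given point, we get
\[
mv(m)=1+\sum_{M<j<m-M}v(j).
\]
Thus $v(m)=1/m$ for $M<m\leq2M+1$, and by induction
$1/(2M+1)\leq v(m)\leq1/(M+1)$ for all $m>M$. The elements with a
repeated cycle length contribute at most
\[
\sum_{M<a\leq m/2}\frac{v(m-2a)}{2a^2}
\leq\frac1{2M(M+1)}+\frac1{2(M+1)^2}\leq\frac1{M^2}
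\]
to $v(m)$. Finally, $1/(2M+1)-1/M^2\geq1/(3M)$ for $M\geq8$.
\end{proof}

\begin{lem}\label{generic}
A large subset of $\Omega$ contains at least $|\Omega|/(180K)$ generic
elements.
\end{lem}

\begin{proof}
Consider a set $\Omega(M,s,\eps)$ as in (L1) or (L2), and note that
$n-s>M$. The probability that a random $w\in\Omega$ is generic, with
cycles of length at most $M$ of total length $s$, is $u_M(n-s)$ in case
(L1) and $u_K(s)u_M(n-s)$ in case (L2). Given the underlying
permutation, the condition on $\eps$ holds with probability at least
$1/2$. By Lemma~\ref{cycles}, we obtain a proportion at least
$1/(6M_0)$ in case (L1), and at least $(M/10)/(18KM)$ in case (L2).
\end{proof}

We now give two sources of large sets. The first one will account for
non-unipotent characters.

\begin{lem}\label{reflection}
Let $W_0$ be a proper reflection subgroup of $W$, normalized by
$v\in\Omega$. Then the set $Y$ of elements of $\Omega$ with no
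$W$-conjugate in $W_0v$ is large.
\end{lem}

\begin{proof}
We consider the action on $\{1,\dots,n\}$.

\medskip
{\bf Case 1:} $\langle W_0,v\rangle$ is intransitive. It then has an
invariant set of some size $j$ with $1\leq j\leq n/2$, so $j$ is a sum
of cycle lengths of every element of $W_0v$. With $M=\max(j,M_0)$, it
follows that $Y\supseteq\Omega(M,s,\eps)$ whenever $s<j$. This gives
(L1) if $j\leq M_0$, and (L2) otherwise.

\medskip
{\bf Case 2:} $\langle W_0,v\rangle$ is transitive and $W_0$ has $d>1$
orbits. Every element of $W_0v$ permutes these orbits as a $d$-cycle,
so all its cycle lengths are divisible by $d$. Hence
$Y\supseteq\Omega(M_0,s,\eps)$ whenever $d\nmid s$, which gives (L2).

\medskip
{\bf Case 3:} $W_0$ is transitive. Then $W_0$ contains a reflection in
one of $e_i\pm e_j$ for each edge $\{i,j\}$ of some spanning tree.
After changing the signs of some basis vectors, which does not affect
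the signs of cycles, we have $W_0\geq\SSS_n$. As $W_0$ is proper, the
type is not A, and $W_0$ is $W(D_n)$ or $\SSS_n$.

If $W_0=W(D_n)$, then the type is B, and the product of the signs of
all cycles is constant on $W_0v$. So $Y\supseteq\Omega(M_0,0,\eps)$ for
one value of $\eps$, and (L1) holds. If $W_0=\SSS_n$, then $v$
preserves the line fixed by $W_0$, and so $W_0v=\tau\SSS_n$ with
$\tau=\pm1$. In this coset a cycle of length $a$ has sign $\tau^a$.
Hence $Y\supseteq\Omega(M_0,s,-\tau^{n-s})$ for every $s$, and (L2)
holds.
\end{proof}

The second source is the Murnaghan--Nakayama rule. Recall that a
\emph{symbol} is an unordered pair $\{X_1,X_2\}$ of finite sets of
non-negative integers, up to the usual shift \cite[\S13.8]{carter}. Its
defect is $||X_1|-|X_2||$, and its rank is the non-negative integer
\[
\sum_{x\in X_1}x+\sum_{x\in X_2}x-
\left\lfloor(|X_1|+|X_2|-1)^2/4\right\rfloor.
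\]
It is \emph{degenerate} if $X_1=X_2$. By a \emph{label} we mean a
partition of $n$ in type A, a symbol of rank $n$ and odd defect in type
B, and a symbol of rank $n$ and even defect in type D. The rank of a
partition is its size.

We display labels on an abacus whose runners are copies of $\ZZ$, with
levels defined up to a common translation. A partition $\lambda$ has
one runner, with beads at the levels $\lambda_i-i$ for $i\geq1$. A
symbol has two runners, with beads at the levels $X_i\cup\ZZ^{<0}$. A
\emph{move} of length $a\geq1$ takes a bead to an empty position $a$
levels lower. It is positive if the bead stays on its runner (removal
of a hook) and negative otherwise (removal of a cohook). A move of
length $a$ lowers the rank by $a$. We say that $w\in\Omega$ \emph{fits}
a label if, for every ordering of the cycles of $w$, one can make
successive moves with the lengths and signs of these cycles.

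Exchanging beads with empty positions and turning the abacus upside
down gives the \emph{dual} label. It has the same rank and defect, and
the same elements fit it. The labels
\begin{equation}\label{eq:trivial}
(n),\qquad\{\{n\},\emptyset\},\qquad\{\{n\},\{0\}\},\qquad
\{\{0,n\},\emptyset\}
\end{equation}
and their duals will be called \emph{extreme}.

\begin{lem}\label{abacus}
Let $\Lambda$ be a label that is not extreme. Then the set $Y$ of
elements of $\Omega$ that do not fit $\Lambda$ is large. If $\Lambda$
is degenerate, then already the elements of $Y$ that have a negative
cycle form a large set.
\end{lem}

\begin{proof}
Choose a highest bead $\beta$, and number the levels so that $\beta$ is
at level $n$. Moving $\beta$ to level $s$ produces rank $s$, so every
position at a negative level is occupied. Let $\ell\geq-1$ be the
highest level of a bead other than $\beta$. Let $\ell'$ be the
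corresponding number for the dual label. We may assume that
$\ell\leq\ell'$. We need two observations.

(a) \emph{If two distinct empty positions have levels $s,s'<\ell$, then
$s+s'\geq\ell$.} Indeed, moving $\beta$ to the first and another bead
from level $\ell$ to the second produces rank $s-(\ell-s')$. In
particular, at most one position at a level below $\ell/2$ is empty.

(b) \emph{Let $M\geq\ell$ and $s<n$, and suppose that some
$w\in\Omega(M,s,\eps)$ fits $\Lambda$. Then the position at level $s$
is empty, on the runner of $\beta$ if $\eps=1$ and on the other runner
if $\eps=-1$.} To see this, take the cycles of length greater than $M$
first. The corresponding moves can only move $\beta$, since any other
bead would land at a negative level. Together they take $\beta$ to the
stated position.

\medskip
{\bf Case 1:} $\ell\leq M_0$. Suppose that (L1) fails. In type B, both
positions at level $0$ are empty by (b). Then (a) forces $\ell=-1$, so
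$\Lambda=\{\{n\},\emptyset\}$. In types A and D, some position at level
$0$ and all positions at level $1$ are empty by (b), and (a) forces
$\ell\leq0$. In type A this gives $\Lambda=(n)$. In type D the defect
is even, so there is exactly one bead at level $0$, and $\Lambda$ is
one of the last two labels in \eqref{eq:trivial}. In all cases
$\Lambda$ is extreme, contrary to the hypothesis.

\medskip
{\bf Case 2:} $M_0<\ell\leq n/2$. By (a) and (b), we have
$Y\supseteq\Omega(\ell,s,\eps)$ for all but at most one $s$ with
$K<s<\ell/2$. Since $\ell/2-K-2\geq\ell/10$, we obtain (L2).

\medskip
{\bf Case 3:} $\ell>n/2$. We count the moves of length greater than
$3n/4$ that can be made from $\Lambda$. Choose a lowest empty position
$\eta$. By (a), at most one of these moves starts at $\beta$. Dually,
as $\ell'>n/2$, at most one ends at $\eta$. A move that involves
neither $\beta$ nor $\eta$ can be followed by the move from $\beta$ to
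$\eta$, which is at least as long, and so it has length at most $n/2$.
Thus there are at most two moves of length greater than $3n/4$.

Let $M=\lfloor n/2\rfloor$. For $K<s<n/4$, every element of
$\Omega(M,s,\eps)$ has a cycle of length $n-s$. Hence, for all but at
most two of these $s$, we have $Y\supseteq\Omega(M,s,\eps)$ for every
$\eps$. Since $n/4-K-3\geq M/10$, we obtain (L2).

A degenerate symbol has $\ell=n$. It falls under Case 3, where we may
take $\eps=-1$.
\end{proof}

\section{Alternating groups}\label{sec:alt}

We can now prove Theorem~\ref{main:B} for alternating groups and their
covers.

\begin{thm}\label{alt}
There is $\delta_1>0$ such that $z(\chi)\geq\delta_1$ for all
sufficiently large $n$ and all non-trivial $\chi\in\Irr(2.\AAA_n)$.
\end{thm}

\begin{proof}
As $n\to\infty$, the numbers of cycles of lengths $1,\dots,M_0$ in a
random element of $\AAA_n$ converge to independent Poisson variables
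with means $1,\dots,1/M_0$. This is classical for $\SSS_n$, and any
given joint moment is the same for $\AAA_n$ when $n$ is large, because
$\AAA_n$ is $(n-2)$-transitive.

Suppose that $\chi$ is faithful. By Schur's theorem
\cite[Theorem 3.9]{hh}, the two lifts of an even permutation with a
repeated even cycle length are conjugate in $2.\AAA_n$. So $\chi$
vanishes on them. The proportion of elements of $\AAA_n$ with exactly
two $2$-cycles has a positive limit, and we are done in this case.

Otherwise, $\chi$ is a constituent of the restriction to $\AAA_n$ of
some $\chi^\lambda\in\Irr(\SSS_n)$ with $\lambda\neq(n),(1^n)$. The
characters $\chi$ and $\chi^\lambda$ have the same zeros in $\AAA_n$,
by \cite[Lemma 3.1]{hmm}. By the Murnaghan--Nakayama rule,
$\chi^\lambda$ vanishes on the permutations that do not fit $\lambda$.
So $\Van(\chi^\lambda)$ is large in $\Omega=\SSS_n$, by
Lemma~\ref{abacus}. In case (L1) we conclude by the first paragraph. In
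case (L2), each of the sets $\Omega(M,s,1)$ involved has density at
least $u_M(n-s)\geq1/(3M)$. Exactly half of its elements are even,
since the permutation of the $s\geq2$ points in short cycles is
arbitrary. Thus $z(\chi)\geq1/30$.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

In this section $G=\bG^F$, where $\bG$ is a simple simply connected
algebraic group in characteristic $p$ and $F$ is a Steinberg
endomorphism. As in the work of Fulman and Guralnick \cite{fg1}, we
use regular semisimple elements to transfer the problem to the Weyl
group $W$.

We recall some facts from \cite[Chapters 3 and 7]{carter}. The map $F$
acts on the weight lattice $X$ as $q\sigma$, where $q>1$ is real and
$\sigma$ is an isometry of $X\otimes\RR$ of finite order. The
$G$-classes of $F$-stable maximal tori correspond to the $W$-classes in
$\Omega:=W\sigma$. For a torus $\bT_w$ of type $w\in\Omega$, the
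character group of $T_w:=\bT_w^F$ is $X/(qw-1)X$. Let $\rho(w)$ be the
proportion of elements of $T_w$ that are regular, that is, lie in the
kernel of no root. There are $|G|/(|T_w||\bC_W(w)|)$ tori of type $w$,
and a regular semisimple element lies in a unique maximal torus.
Therefore, if $Y\subseteq\Omega$ is a union of $W$-classes, the regular
elements of the tori with type in $Y$ make up a proportion
\begin{equation}\label{eq:weyl}
\frac1{|W|}\sum_{w\in Y}\rho(w)
\end{equation}
of $G$. For $\chi\in\Irr(G)$ and regular $t\in T_w$, we have
\begin{equation}\label{eq:dl}
\chi(t)=\sum_{\theta\in\Irr(T_w)}[\chi,R_{w,\theta}]\,\theta(t),
\end{equation}
where the $R_{w,\theta}$ are the Deligne--Lusztig characters
\cite[Corollary 7.6]{dl}.

We begin with groups of bounded rank, including the Suzuki and Ree
groups.

\begin{thm}\label{bounded}
Fix the root system of $\bG$, and let $q$ be sufficiently large. Then
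$z(\chi)\geq1/(6|W|)$ for every
$\chi\in\Irr(G)\setminus\{\mathbf 1_G,\St_G\}$.
\end{thm}

\begin{proof}
If a root $\alpha$ has order $m$ as a character of $T_w$, then
$m\alpha=(qw-1)x$ for some non-zero $x\in X$. So
$m\|\alpha\|\geq(q-1)\|x\|$, and $m\to\infty$ as $q\to\infty$. Hence
$\rho(w)\to1$, and we may assume that $\rho(w)\geq1/2$ for all $w$.

Let $\chi\in\Irr(G)$ with $z(\chi)<1/(6|W|)$. By
Lemma~\ref{galois}(ii) and \eqref{eq:weyl}, every $T_w$ contains an
element $t$ such that $\chi(t)$ is a root of unity. Since
$|t^G|\chi(t)/\chi(1)$ is an algebraic integer, $\chi(1)$ divides
$|G:T_w|$. Evaluating the identity
$|W|\mathbf 1_G=\sum_wR_{w,1}$ at $1$ gives
\[
|W|=\sum_{w\in\Omega}\pm|G:T_w|_{p'}.
\]
It follows that $\chi(1)_{p'}$ divides $|W|$.

Let $\chi$ belong to the Lusztig series of a semisimple element $y$ of
the dual group $G^*$, which is of adjoint type. By
\cite[Remark 13.24]{dm}, $|G^*:\bC_{G^*}(y)|_{p'}$ divides $\chi(1)$.
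If $y\neq1$, then its connected centralizer has fewer roots than
$\bG^*$, and the order formulas show that this number is at least a
constant multiple of $q$. So $y=1$ and $\chi$ is unipotent.

By \cite[\S\S13.8, 13.9]{carter}, $\chi(1)$ is a product of a power of
$p$ and of values at $q$ of (generalized) cyclotomic polynomials,
divided by a bounded integer. These values are prime to $p$ and tend to
infinity with $q$. So none of them occurs, and $\chi(1)$ is a power of
$p$. By a theorem of Malle and Zalesskii \cite[Theorem 1.1]{mz}, apart
from finitely many groups, the only irreducible characters of $G$ of
$p$-power degree are $\mathbf 1_G$ and $\St_G$.
\end{proof}

From now on, let $\bG$ be of type $A_{n-1}$, $B_n$, $C_n$, or $D_n$
with $n\geq2M_0$, and let $q$ be any prime power. In the usual
coordinates, $\Omega$ is one of the cosets of Section~\ref{sec:signed};
both $B_n$ and $C_n$ give type B. The next lemma allows us to treat all
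fields at once.

\begin{lem}\label{regular}
If $w\in\Omega$ is generic, then $\rho(w)\geq1/2$.
\end{lem}

\begin{proof}
Let $\alpha$ be a root, and take a longest cycle of $w$ that meets the
support of $\alpha$. Its length $a$ exceeds $K$, because in types A and
D the support has two points. Let $m$ be the order of $\alpha$ as a
character of $T_w$. We claim that $m\geq2^{a/2}/12$.

Write $m\alpha=(qw-1)x$ with $x\in X$. The coordinates of $x$ have
integer differences, and $(q-1)\max_i|x_i|\leq2m$. Index the points of
the cycle by $\ZZ/a\ZZ$ so that $we_{i-1}=\pm e_i$. Then
\[
\pm qx_{i-1}-x_i=m\alpha_i.
\]
The points with $\alpha_i\neq0$ cut the cycle into one or two arcs,
each starting at such a point. Along each arc, the numbers $|x_i|$ form
a geometric progression with ratio $q$. Now $x$ is not zero on the
whole cycle. If it were zero on exactly one of two arcs, then the two
non-zero coordinates of $\alpha$ would have different absolute values,
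which is false. So $x$ is non-zero along an arc $i,i+1,\dots$ with at
least $a/2$ points. Since $x_{i+1}-x_i=(\pm q-1)x_i$ is a non-zero
integer, we have $|x_i|\geq1/(q+1)$. Therefore
\[
m\geq\frac{q-1}{2(q+1)}\,q^{a/2-1}\geq\frac{2^{a/2}}{12},
\]
as claimed.

The cycles of length at most $a$ cover at most $a^2$ points, so at most
$2a^4$ roots lead to a given value of $a$. The kernel of $\alpha$ has
index $m$ in $T_w$, and the lemma follows from \eqref{eq:K}.
\end{proof}

\begin{thm}\label{classical}
For these groups, $z(\chi)\geq1/(360K)$ for every
$\chi\in\Irr(G)\setminus\{\mathbf 1_G,\St_G\}$.
\end{thm}

\begin{proof}
Let $Y$ be the set of $w\in\Omega$ such that $\chi$ vanishes on all
regular elements of $T_w$. By \eqref{eq:weyl} and Lemmas~\ref{generic}
and~\ref{regular}, it suffices to prove that $Y$ is large.

Suppose first that $\chi$ lies in the Lusztig series of $y\neq1$. If
$w\notin Y$, then $\chi$ is a constituent of some $R_{w,\theta}$ by
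\eqref{eq:dl}. So $y$ lies in a torus dual to $\bT_w$, and this is an
$F$-stable maximal torus of $\bC^\circ_{\bG^*}(y)$. The types of such
tori are represented by a coset $W_0v$, where $W_0$ is the Weyl group
of $\bC^\circ_{\bG^*}(y)$ and $v\in\Omega$ normalizes $W_0$. As $y$ is
not central, $W_0$ is a proper reflection subgroup of $W$. Thus $Y$ is
large by Lemma~\ref{reflection}.

Now suppose that $\chi$ is unipotent, and let $\Lambda$ be its label
\cite[\S13.8]{carter}. The only unipotent characters with extreme
labels are $\mathbf 1_G$ and $\St_G$. Let $t\in T_w$ be regular, so
that $\chi(t)=[\chi,R_{w,1}]$. We use the following fact: \emph{if
$\Lambda$ is not degenerate and $\chi(t)\neq0$, then $w$ fits
$\Lambda$.} In type A, $\chi(t)$ is up to sign the value of
$\chi^\Lambda\in\Irr(\SSS_n)$ at the permutation underlying $w$, and
this is the usual Murnaghan--Nakayama rule. In the other types it
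follows by iterating the rule of L\"ubeck and Malle
\cite[Theorem 3.3]{lm}, which rests on a theorem of Asai (see also
\cite{ltt}). Given a positive (respectively, negative) cycle of $w$ of
length $a$, that rule expresses $\chi(t)$ as a linear combination,
over the $a$-hooks (respectively, $a$-cohooks) of $\Lambda$, of the
values attached to the smaller symbol and the remaining cycles. Hence
$Y$ is large by Lemma~\ref{abacus}.

If $\Lambda$ is degenerate, then the same rule holds for the sum of the
two characters labeled by $\Lambda$. The graph automorphism
interchanges these characters, and it fixes the $W$-class of any $w$
with a negative cycle. For such $w$, the two characters therefore agree
at $t$. The last assertion of Lemma~\ref{abacus} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
By the classification, all but finitely many quasisimple groups are
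quotients of the groups covered by Theorems~\ref{alt}, \ref{bounded},
and~\ref{classical}. Here Theorem~\ref{bounded} is needed for only
finitely many root systems. For the remaining groups we use Burnside's
theorem.
\end{proof}

\section{Characters of Weil type}\label{sec:weil}

The zeros of a character of Weil type are counted by derangements in an
affine group. The formula for $|\chi(g)|^2$ in the next proof is well
known from work of Howe \cite{howe} and Isaacs \cite{isa73}.

\begin{lem}\label{weil}
Let $\chi\in\Irr(G)$ have degree $n>1$, and let
$\bZ(\chi)\leq N\trianglelefteq G$. Suppose that $\chi_N$ is
irreducible and that $V=N/\bZ(\chi)$ is an elementary abelian
$p$-group. Then $|V|=n^2$, the group $H=G/N$ acts faithfully on $V$
preserving a non-degenerate alternating form, and
\[
z(\chi)=1-\frac1{|H|}\sum_{h\in H}\frac1{|\bC_V(h)|}.
\]
This is the proportion of derangements of $V\rtimes H$ acting on $V$.
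\end{lem}

\begin{proof}
We may assume that $\chi$ is faithful. Then
$Z:=\bZ(\chi)=\bZ(G)=\bZ(N)$ is cyclic, and $\chi_Z=n\lambda$ with
$\lambda$ faithful and linear. Commutation gives the required form on
$V$, and $|V|=n^2$ by \cite[Theorem 2.31]{isa}. In a representation
affording $\chi$, a transversal for $Z$ in $N$ maps to a basis of the
matrix algebra. Computing the trace of conjugation by $g\in G$ in this
basis, we get
\[
|\chi(g)|^2=\sum_{xZ\in\bC_V(g)}\lambda([x,g]).
\]
The summand is a linear character of $\bC_V(g)$. So the sum is
$|\bC_V(g)|$ if this character is trivial, and it is $0$ otherwise.
Replacing $g$ by $gy$ with $y\in N$ multiplies the character by
$xZ\mapsto\lambda([x,y])$. By non-degeneracy, all linear characters of
$\bC_V(g)$ arise equally often in this way. Hence $\chi$ is non-zero on
a proportion $1/|\bC_V(g)|$ of the coset $gN$, which gives the formula.

If $g$ centralizes $V$, then $|\chi(gy)|=n$ for some $y\in N$, and so
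$g\in N$. Finally, the affine map $x\mapsto hx+v$ has a fixed point if
and only if $v\in[V,h]$, a subgroup of index $|\bC_V(h)|$.
\end{proof}

We call $H$ \emph{semiregular} if $\bC_V(h)=0$ for all $1\neq h\in H$.
In this case
\begin{equation}\label{eq:frob}
z(\chi)=\frac{n^2-1}{n^2|H|}.
\end{equation}
A semiregular linear group can have order $n^2-1$. The invariant form
forces a much smaller order.

\begin{lem}\label{semiregular}
Let $n=p^f$ be sufficiently large, and let $H\leq\Sp_{2f}(p)$ be
semiregular. Then $|H|\leq2(n+1)\log_3n$. If equality holds, then $p=3$
and $f$ is a power of $2$.
\end{lem}

\begin{proof}
The order of $H$ divides $n^2-1$. Let $A$ be a maximal abelian normal
subgroup of $H$, and let $C=\bC_H(A)$. By semiregularity, $A$ is
cyclic, and the eigenvalues of a generator are primitive $|A|$-th roots
of unity. Let $k$ be the number of distinct eigenvalues. The group
$H/C$ permutes the eigenspaces over $\overline{\FF}_p$ freely, so
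$|H:C|$ divides $2f$.

Let $e$ be the order of $p$ modulo $|A|$. The set of eigenvalues is
closed under $p$-th powers, so $e$ divides $k$. It is also closed under
inversion, as $H$ is symplectic. If $k\geq2e$, then $|A|<p^{k/2}$. If
$k=e$, then $-1$ is a power of $p$ modulo $|A|$, so that $|A|\leq2$ or
$|A|$ divides $p^{e/2}+1$. In any case,
\[
|A|\leq p^{k/2}+1.
\]

Suppose that $C\neq A$. Then $C$ is non-abelian and acts faithfully on
each eigenspace, so $k\leq f$. By theorems of Zassenhaus
\cite[Theorems 18.2 and 18.6]{pas}, the Frobenius complement $H$ has a
normal subgroup $H_0$ of index at most $120$ whose Sylow subgroups are
all cyclic. The Fitting subgroup of the solvable group $C\cap H_0$ is
cyclic, is normal in $H$, and centralizes $A$. It therefore lies in
$A$. Being central in $C\cap H_0$, it is all of $C\cap H_0$. Thus
$|C:A|\leq120$ and $|H|\leq240f(\sqrt n+1)$. For large $n$, this is
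less than the stated bound.

Now suppose that $C=A$, so that $|H|\leq2f(n+1)$. If $p=2$, then $|H|$
is odd, and $|H|\leq f(n+1)<2(n+1)\log_3n$. If $p$ is odd, then
$f\leq\log_3n$, and the bound follows. Equality requires $p=3$,
$|A|=n+1$, and $|H:A|=2f$. In that case $f$ divides $n-1$. If an odd
prime $r$ divided $f$, then it would not divide $|A|$. An element of
order $r$ would then permute the eigenspaces freely and so would fix a
non-zero vector. Hence $f$ is a power of $2$.
\end{proof}

\begin{pro}\label{weilbound}
Let $\chi\in\Irr(G)$ be of Weil type and of sufficiently large degree
$n$. Then $z(\chi)\geq b(n)$. If equality holds, then $n$ and
$G/\bZ(\chi)$ are as described in Theorem~\ref{main:A}.
\end{pro}

\begin{proof}
We use Lemma~\ref{weil}. If $H$ is not semiregular, then
Theorem~\ref{der}(iii) gives $z(\chi)\geq(n+1)/(2n^2)>b(n)$. If $H$ is
semiregular, then $G/\bZ(\chi)\cong V\rtimes H$ by the
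Schur--Zassenhaus theorem, and the result follows from \eqref{eq:frob}
and Lemma~\ref{semiregular}.
\end{proof}

Next we construct the extremal characters.

\begin{pro}\label{extremal}
Let $f$ be a power of $2$ and let $n=3^f$. There exist a group $G$ and
$\chi\in\Irr(G)$ of degree $n$ such that $G/\bZ(\chi)$ is a Frobenius
group with elementary abelian kernel of order $n^2$ and complement of
order $2f(n+1)$. Every such character has $z(\chi)=b(n)$.
\end{pro}

\begin{proof}
Let $V=\FF_{n^2}$. Choose $\xi,\gamma\in V$ with $\xi^{n-1}=-1$ and
$\gamma^{n+1}=\xi^2$. The form
$(x,y)=\operatorname{Tr}_{V/\FF_3}(\xi xy^n)$ is alternating and
non-degenerate. It is preserved by the subgroup $A$ of order $n+1$ of
$V^\times$, and by the map $g\colon x\mapsto\gamma x^3$. We have
\[
g^{2f}=\gamma^{(n^2-1)/2}=\xi^{n-1}=-1.
\]
So $H=A\langle g\rangle$ has order $2f(n+1)$, and $H/A$ is a cyclic
$2$-group. An element of prime order outside $A$ would be an involution
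in $Ag^f$. But $g^f$ inverts $A$, so every element of this coset has
square $-1$. Hence $H$ is semiregular.

The group $H$ acts on the extraspecial group $E=V\times\FF_3$ of
exponent $3$ defined by the form, and it centralizes $\bZ(E)$. A
faithful irreducible character of $E$ has degree $n$ and is
$H$-invariant. Since $3\nmid|H|$, it extends to $G=E\rtimes H$, as
required.

Finally, any character as in the statement restricts irreducibly to the
preimage of the Frobenius kernel, because this subgroup has index prime
to $3$. So $z(\chi)=b(n)$ by \eqref{eq:frob}.
\end{proof}

\section{Arbitrary finite groups}\label{sec:general}

It remains to treat basic characters with a non-abelian chief factor.
Below, $c_1,c_2,\dots$ are positive absolute constants.

\begin{pro}\label{nonabelian}
Let $\chi\in\Irr(G)$ be basic of degree $n$ and not of Weil type.
\begin{enumerate}[\rm(i)]
\item If $\chi$ is not of Steinberg type, then $z(\chi)\geq c_1/\log n$.
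\item If $\chi$ is of Steinberg type and $n$ is sufficiently large,
then $z(\chi)>b(n)$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that $\chi$ is faithful. Then $\chi$ is irreducible on a
central product $N=\bZ(G)L_1\cdots L_m$, where the $L_i$ are
quasisimple groups permuted transitively by $G$. Let $L=L_1$ and
$S=L/\bZ(L)$. The restriction $\chi_L$ is a multiple of some
$\theta\in\Irr(L)$ of degree $d>1$, and $n=d^m$.

The subgroup $L\bC_G(L)$ has index at most $m|\Out(S)|$ in $G$. The
pullback of $\chi$ to $L\times\bC_G(L)$ has the form $\theta\times\psi$,
so $\chi$ vanishes on a proportion at least $z(\theta)$ of this
subgroup. We also have $|\Out(S)|=O(\log d)$. Indeed, this is clear
unless $S$ is of Lie type, say of rank $r$ over $\FF_{p^f}$. Then
$|\Out(S)|=O(rf)$, and $rf=O(\log d)$ by the Landazuri--Seitz bounds
\cite{ls}. Therefore
\begin{equation}\label{eq:out}
z(\chi)\geq\frac{z(\theta)}{m|\Out(S)|}\geq\frac{c_2z(\theta)}{\log n}.
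\end{equation}
Part (i) now follows from Theorem~\ref{main:B}.

In (ii) we have $L=S$ and $\theta=\St_S$, and
$z(\theta)\geq(d^2-1)/|S|$ by Lemma~\ref{galois}(i). Let the ambient
algebraic group have rank $r$ and $\nu$ positive roots. With $q$ as in
Section~\ref{sec:lie}, we have $d=q^\nu$ and $|S|=O(q^{2\nu+r})$. If
$r\geq2$, then $r\leq2\nu/3$, and so $z(\theta)\geq c_3d^{-2/3}$. If
$r=1$, then $S=\PSL_2(d)$ and $z(\theta)\geq1/d$. Unless $r=m=1$, it
follows from \eqref{eq:out} that $z(\chi)\geq c_4n^{-2/3}/\log n$,
which exceeds $b(n)$ for large $n$.

If $r=m=1$, then $G/\bZ(G)$ embeds in $\Aut(\PSL_2(n))$, a group of
order at most $n(n^2-1)\log_2n$. By Lemma~\ref{galois}(i),
\[
z(\chi)\geq\frac1{n\log_2n}>\frac1{2n\log_3n}>b(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Let $c=\min(c_0,c_1)$, and suppose that $z(\chi)<c/\log\chi(1)$. If
$\chi$ is induced from a maximal subgroup $U$, then
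$|G:U|\leq\chi(1)$, and $\chi$ vanishes on the derangements of the
action on the cosets of $U$. By Theorem~\ref{der}(ii), this action is
affine.

If $\chi$ is primitive, write its inflation as $\chi_1\cdots\chi_k$
using Lemma~\ref{factor}. Then
$z(\chi_i)\leq z(\chi)<c_1/\log\chi_i(1)$ for every $i$. By
Proposition~\ref{nonabelian}(i), each $\chi_i$ is of Weil type or of
Steinberg type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $n=\chi(1)$. Since $n$ divides the least common multiple of
$1,\dots,Q$, Chebyshev's estimate gives $\log n=O(Q)$. So $Q$ tends to
infinity with $n$, and $b(Q)<c/\log n$ when $n$ is large. Suppose that
$z(\chi)\leq b(Q)$. Then Theorem~\ref{main:C} applies.

If $\chi$ is induced from a maximal subgroup $U$, then $|G:U|$ is a
prime power dividing $n$. Theorem~\ref{der}(i) gives
$z(\chi)\geq1/Q>b(Q)$, a contradiction. Hence $\chi$ inflates to a
product $\chi_1\cdots\chi_k$ of primitive characters of some group
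$\hat G$, each of Weil type or of Steinberg type. Every degree
$n_i=\chi_i(1)$ is a prime power dividing $n$, so $n_i\leq Q$.

Choose $n_0$ such that Propositions~\ref{weilbound}
and~\ref{nonabelian}(ii) hold in all degrees greater than $n_0$. If
$n_i\leq n_0$, then $|\hat G:\bZ(\chi_i)|$ is bounded, by primitivity
and Jordan's theorem \cite[Theorem 14.12]{isa}. Then $z(\chi_i)$ is
bounded away from $0$, which is impossible for large $Q$. Therefore
$n_i>n_0$ for all $i$, and
\[
b(Q)\geq z(\chi)\geq z(\chi_i)\geq b(n_i)\geq b(Q).
\]
So equality holds throughout. This proves the inequality of the
theorem. It also shows that every $\chi_i$ is of Weil type and has
degree $Q$. As $Q^k$ is a prime power dividing $n$, we have $k=1$. Thus
$G/\bZ(\chi)\cong\hat G/\bZ(\chi_1)$ has the stated structure, by
Proposition~\ref{weilbound}. The converse and the existence statement
are Proposition~\ref{extremal}.
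\end{proof}

\section{Examples and questions}\label{sec:examples}

Each of the three constructions in Theorem~\ref{main:C} does produce
characters with very few zeros. For Weil type this is
Proposition~\ref{extremal}. The Steinberg character of $\SL_2(2^f)$ has
$z(\St)=1/2^f$. For the imprimitive case, take the natural monomial
character of prime degree $p$ of $C_2\wr\operatorname{AGL}_1(p)$. Its
value is $\pm1$ at every element whose image in
$\operatorname{AGL}_1(p)$ is not a translation, so its proportion of
zeros is at most $1/(p-1)$.

To see that the threshold in Theorem~\ref{main:C} has the right order,
let $r\geq5$ be a prime, $S=\SL_2(2^r)$, and
$G=\Aut(S)=S\rtimes\langle\phi\rangle$. The two characters of order $3$
of the non-split torus give a $G$-invariant $\theta\in\Irr(S)$ of
degree $2^r-1$. Let $\chi$ be its canonical extension to $G$. It is
primitive, because $S$ has no proper subgroup of index less than $2^r$.
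It is not as in Theorem~\ref{main:C}(ii), because its degree is odd and
$S$ is the only non-cyclic chief factor of $G$. Every element outside
$S$ is conjugate to some $x\phi^i$ with $x\in\bC_S(\phi)\cong\SSS_3$.
By \cite[Theorem 13.6]{isa}, $\chi(x\phi^i)=\pm\theta^*(x)$, where
$\theta^*$ is the Glauberman correspondent of $\theta$. Since
$\theta^*(1)\equiv\pm\theta(1)\equiv\pm1\pmod r$, the character
$\theta^*$ is linear. Hence $\Van(\chi)\subseteq S$ and
$z(\chi)\leq1/r<1/\log_2\chi(1)$.

In small degrees, the exceptional Frobenius complements
\[
\SL_2(3)<\SL_2(5),\quad 2.\SSS_4<\SL_2(7),\quad
\SL_2(5)<\SL_2(11),\quad \SL_2(5)<\SL_2(19)
\]
give characters of Weil type of degrees $n=5,7,11,19$. By
\eqref{eq:frob}, their proportions of zeros are $1/25$, $1/49$,
$1/121$, and $3/361$, and each is less than $b(n)$. We know of no other
characters with $z(\chi)<b(\chi(1))$.

\begin{que}
Is $z(\chi)\geq b(\chi(1))$ for every non-linear irreducible character
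whose degree is not $5$, $7$, $11$, or $19$?
\end{que}

Our proof of Theorem~\ref{main:B} gives a very small constant. The
character $\chi^{(3,2)}$ of $\SSS_5$ vanishes only on the $5$-cycles.
By \eqref{eq:weyl}, the proportion of zeros of the corresponding
unipotent character of $\SL_5(q)$ tends to $1/5$ as $q\to\infty$.

\begin{que}
Does Theorem~\ref{main:B} hold with any given $\delta<1/5$, after
excluding finitely many groups?
\end{que}

\begin{thebibliography}{99}

\bibitem{cc} P.\,J. Cameron and A.\,M. Cohen, On the number of fixed
point free elements in a permutation group, \emph{Discrete Math.}
\textbf{106/107} (1992), 135--138.

\bibitem{carter} R.\,W. Carter, \emph{Finite groups of Lie type:
conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{dl} P. Deligne and G. Lusztig, Representations of reductive
groups over finite fields, \emph{Ann. of Math.} \textbf{103} (1976),
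103--161.

\bibitem{dm} F. Digne and J. Michel, \emph{Representations of finite
groups of Lie type}, Cambridge University Press, 1991.

\bibitem{fg1} J. Fulman and R. Guralnick, Derangements in simple and
primitive groups, in \emph{Groups, combinatorics and geometry (Durham,
2001)}, World Scientific, 2003, 99--121.

\bibitem{fg2} J. Fulman and R. Guralnick, Derangements in finite
classical groups for actions related to extension field and imprimitive
subgroups and the solution of the Boston--Shalev conjecture,
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 4601--4622.

\bibitem{gal} P.\,X. Gallagher, Group characters and commutators,
\emph{Math. Z.} \textbf{79} (1962), 122--126.

\bibitem{glm} P.\,X. Gallagher, M.\,J. Larsen, and A.\,R. Miller, Many
zeros of many characters of $\mathrm{GL}(n,q)$, arXiv:1909.01111.

\bibitem{gar} D. Garzoni, Derangements in non-Frobenius groups,
arXiv:2409.03305.

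\bibitem{gw} R. Guralnick and D. Wan, Bounds for fixed point free
elements in a transitive group and applications to curves over finite
fields, \emph{Israel J. Math.} \textbf{101} (1997), 255--287.

\bibitem{hh} P.\,N. Hoffman and J.\,F. Humphreys, \emph{Projective
representations of the symmetric groups}, Oxford University Press,
1992.

\bibitem{howe} R. Howe, On the character of Weil's representation,
\emph{Trans. Amer. Math. Soc.} \textbf{177} (1973), 287--298.

\bibitem{hmm} N.\,N. Hung, A. Moret\'o, and L. Morotti, Common zeros of
irreducible characters, arXiv:2304.12253.

\bibitem{isa73} I.\,M. Isaacs, Characters of solvable and symplectic
groups, \emph{Amer. J. Math.} \textbf{95} (1973), 594--635.

\bibitem{isa} I.\,M. Isaacs, \emph{Character theory of finite groups},
AMS Chelsea, 2006.

\bibitem{ls} V. Landazuri and G.\,M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J.
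Algebra} \textbf{32} (1974), 418--443.

\bibitem{lami} M.\,J. Larsen and A.\,R. Miller, The sparsity of
character tables of high rank groups of Lie type, arXiv:2006.00847.

\bibitem{ltt} M. Larsen, J. Taylor, and P.\,H. Tiep, Character bounds
for regular semisimple elements and asymptotic results on Thompson's
conjecture, arXiv:2204.09262.

\bibitem{lm} F. L\"ubeck and G. Malle, A Murnaghan--Nakayama rule for
values of unipotent characters in classical groups, \emph{Represent.
Theory} \textbf{20} (2016), 139--161.

\bibitem{lp} T. \L uczak and L. Pyber, On random generation of the
symmetric group, \emph{Combin. Probab. Comput.} \textbf{2} (1993),
505--512.

\bibitem{mno} G. Malle, G. Navarro, and J.\,B. Olsson, Zeros of
characters of finite groups, \emph{J. Group Theory} \textbf{3} (2000),
353--368.

\bibitem{mz} G. Malle and A.\,E. Zalesskii, Prime power degree
representations of quasi-simple groups, \emph{Arch. Math.} \textbf{77}
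(2001), 461--468.

\bibitem{miller} A.\,R. Miller, The probability that a character value
is zero for the symmetric group, \emph{Math. Z.} \textbf{277} (2014),
1011--1015.

\bibitem{nav} G. Navarro, \emph{Character theory and the McKay
conjecture}, Cambridge University Press, 2018.

\bibitem{pas} D.\,S. Passman, \emph{Permutation groups}, Benjamin,
1968.

\bibitem{pet} F. Pet\'enyi, Comparing estimates on the number of zeros
of irreducible characters in symmetric groups, \emph{S\'em. Lothar.
Combin.} \textbf{72} (2015), Article B72c.

\bibitem{serre} J.-P. Serre, Z\'eros de caract\`eres, arXiv:2312.17551.

\bibitem{siegel} C.\,L. Siegel, The trace of totally positive and real
algebraic integers, \emph{Ann. of Math.} \textbf{46} (1945), 302--312.

\end{thebibliography}

\end{document}
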